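\documentclass{amsart}
\usepackage{amssymb, mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cW{\mathcal{W}}
\newcommand\Ct{\widetilde{C}}
\newcommand\ee{\mathbf{e}}
\newcommand\id{\mathrm{id}}
\newcommand\SU{\mathrm{SU}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Hom{Hom}
\renewcommand\epsilon{\varepsilon}

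\begin{document}

\title[Non-effective theta characteristics]{Non-effective theta characteristics\\ (and how few a curve can have)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth complex curve of genus $g\geq 2$ has more than $\sqrt{2/(g+1)}\,\beta^{g-1}$ theta characteristics without sections, where $\beta=\sqrt{10+2\sqrt5}=3.804\ldots$. For Jacobians, this improves the bound $3^g$ of Pareschi and Salvati Manni by an exponential factor. The proof turns cubic forms on the moduli space of rank $2$ bundles into eigenvectors of a product of two orthogonal projections, whose trace counts pairs of non-effective theta characteristics.
\end{abstract}

\maketitle

\section*{Introduction}

Theta characteristics, the square roots of the canonical bundle, have linked the projective geometry of a curve to the theta functions of its Jacobian since the time of Riemann. A smooth complex curve $C$ of genus $g$ has $4^g$ of them. The parity of their number of sections is constant in families (see \cite{Mum71}), but the number itself is not, and it is hard to control how many of them can acquire sections on one special curve. We denote by $N(C)$ the number of theta characteristics with no sections. It is the number of non-zero theta constants of $C$, or equivalently the number of $2$-torsion points of the Jacobian outside a symmetric theta divisor. It also governs the quadrics containing the Kummer variety and the moduli space of rank $2$ bundles, see \cite{Bea91}.

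A general curve has $N(C)=2^{g-1}(2^g+1)$, while a hyperelliptic curve has $N(C)=\binom{2g+1}{g}$, which is of order $4^g/\sqrt g$. Beauville found many vanishing theta constants on other curves with an involution in \cite{Bea13}. How small $N(C)$ can be is an open problem, even at the level of exponential growth. Marcucci and Pirola proved in \cite{MP} that $N(C)\geq 2^g$, and this was improved by Auffarth, Pirola and Salvati Manni in \cite{APS}. The best published bound that we know is $N(C)\geq 3^g$, due to Pareschi and Salvati Manni (\cite{PSM}, see also \cite{Par}). These results hold for all principally polarized abelian varieties, and in that generality $3^g$ is sharp, as it is attained by products of elliptic curves. Since these products are limits of Jacobians, an improvement has to use the fact that $C$ is smooth.

Our goal is to prove that every smooth complex curve of genus $g\geq2$ satisfies
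$$N(C)>\sqrt{\frac{2}{g+1}}\;\beta^{\,g-1},\qquad \beta:=\sqrt{10+2\sqrt5}=3.804\ldots$$
The right-hand side exceeds $3^g$ for $g\geq 10$. The exponential growth rate of the minimum of $N(C)$, which was known to lie in the interval $[3,4]$, therefore lies in $[\beta,4]$. This is not a complete solution of the problem: we do not prove that the rate is $4$, nor that hyperelliptic curves attain the minimum.

\subsection*{Outline of the paper}

Section~\ref{sec:1} is a local study of the sections of a square root of $\omega_C(p+y)$, as the point $y$ tends to $p$. The square root tends to $\kappa(p)$ for a theta characteristic $\kappa$, and we show that the leading term of any family of sections is the Chebyshev polynomial of degree $h^0(\kappa)$. This is in the spirit of the description of leading terms of tau functions by Schur functions (\cite{SW}), although the proof only needs Stokes' theorem.

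In Section~\ref{sec:2}, we define a space $\cH(C,p)$ of vector-valued theta functions on $C\times C$ and bound its dimension from below. We construct its elements as traces of products of three Szeg\H{o} kernels of a rank $2$ bundle (for these kernels see \cite{Fay} and \cite{BZB}). To count them, we use the Verlinde formula and Abe's theorem \cite{Abe} on the projective normality of the moduli space of rank $2$ bundles on a general curve. The count passes to all curves by semicontinuity.

Section~\ref{sec:3} contains the proof of the main result, Theorem~\ref{theo:main}. The local study applies to an element of $\cH(C,p)$ in each of its two variables. Comparing the two expansions, we get an eigenvector of a positive semidefinite operator of trace $2^{-g}N(C)^2$, with eigenvalue at least $1/(2g+2)$. The idea of bounding the size of two supports through the trace of a product of projections comes from the uncertainty principle of Donoho and Stark \cite{DS}.

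\section{Theta characteristics and Chebyshev polynomials}\label{sec:1}

This section describes how the number of sections of a theta characteristic is recorded in a Taylor expansion.

Let $C$ be a smooth connected projective curve of genus $g\geq 2$ over $\CC$, and let $p\in C$. We fix a symplectic basis of $H_1(C,\ZZ)$, with period matrix $\tau$, and we set $\Lambda:=\ZZ^g+\tau\ZZ^g$ and $J:=\CC^g/\Lambda$. Let $\Ct$ be the universal cover of $C$, with a point over $p$ that we also call $p$, and let $u:\Ct\to\CC^g$ be the Abel map with $u(p)=0$. A deck transformation $\gamma$ satisfies $u(\gamma x)=u(x)+\lambda$ for an element $\lambda\in\Lambda$, its \emph{period}. We always write $\lambda=k+\tau l$ with $k,l\in\ZZ^g$.

Set $\ee(t):=e^{2\pi i t}$. For $m=(\epsilon,\delta)\in(\ZZ/2)^g\times(\ZZ/2)^g$, the theta function $\theta_m$ with characteristic $m$ has factor of automorphy
\begin{equation}\label{eq:chi}
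\chi_m(\lambda,z):=(-1)^{\epsilon\cdot k+\delta\cdot l}\,\ee\bigl(-\tfrac12\, l\cdot\tau l-l\cdot z\bigr).
\end{equation}

\begin{remark}\label{rem:riemann}
We use Riemann's theorem in the following form, see Chapter II of \cite{Mum83}. There is a bijection $m\mapsto\kappa_m$ onto the set of theta characteristics of $C$ such that
\begin{itemize}
\item the divisor of $\theta_m$ is $\{z\in J : h^0(\kappa_m\otimes z)>0\}$, where we identify $J$ with $\operatorname{Pic}^0(C)$;
\item for $z\in\CC^g$, the factor of automorphy $\chi_m(\lambda,u(x)-z)$ defines the line bundle $\kappa_m(p)\otimes z$ on $C$.
\end{itemize}
We write $h(m):=h^0(\kappa_m)$, so that $N(C)$ is the number of $m$ with $h(m)=0$.
\end{remark}

\begin{definition}
The point $p$ is \emph{admissible} if $h^0(\kappa_m(-h(m)p))=0$ for every $m$.
\end{definition}

A point which is not admissible is a zero of the Wronskian of one of the spaces $H^0(\kappa_m)$. Hence all but finitely many points are admissible.

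\begin{lemma}\label{lem:orders}
Suppose that $p$ is admissible, and let $i$ be an integer such that $0\leq i<h(m)$ or $i<-h(m)$. Then $\kappa_m$ has a meromorphic section which is holomorphic away from $p$ and has order exactly $i$ at $p$.
\end{lemma}

\begin{proof}
Set $h:=h(m)$. Admissibility gives $h^0(\kappa_m(-ip))=h-i$ for $0\leq i\leq h$, which settles the first case. For $n\geq h$ we have $h^0(\kappa_m(-np))=0$, thus $h^0(\kappa_m(np))=n$ by Riemann--Roch. This settles the second one.
\end{proof}

Let $T_h$ be the Chebyshev polynomial of degree $h$, defined by $T_h(\cos t)=\cos ht$. It satisfies $T_h(-1)=(-1)^h$, and $T_h\geq1$ on $[1,\infty)$. The polynomials $T_h(2x-1)$ are the orthogonal polynomials of the probability measure
$$d\mu:=\frac{dx}{\pi\sqrt{x(1-x)}}\quad\text{on }[0,1],$$
whose moments are
$$c_j:=\int_0^1x^j\,d\mu=4^{-j}\binom{2j}{j}.$$
For $h\leq j$, the expression $y^jT_h(2x/y-1)$ is a homogeneous polynomial of degree $j$.

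We fix a neighbourhood $D$ of $p$ in $\Ct$ which maps injectively to $C$, and a coordinate identifying $D$ with the open disc of radius $2$ and $p$ with $0$. Taylor expansions at $(p,p)$ are taken with this coordinate in both variables.

\begin{proposition}\label{prop:cheb}
Suppose that $p$ is admissible, and set $h:=h(m)$. Let $f(x,y)$ be a holomorphic function on $\Ct\times D$ such that
\begin{equation}\label{eq:f}
f(\gamma x,y)=\chi_m\bigl(\lambda,u(x)-\tfrac12u(y)\bigr)f(x,y)
\end{equation}
for every deck transformation $\gamma$, of period $\lambda$. Assume that the Taylor expansion of $f$ at $(p,p)$ has no terms of degree less than $j$, and let $f_j$ be its homogeneous part of degree $j$. Then $f_j=0$ if $h>j$, and $f_j$ is a scalar multiple of $y^jT_h(2x/y-1)$ if $h\leq j$.
\end{proposition}

\begin{proof}
We first turn $f$ into a section of $\kappa_m$ outside the closed unit disc $D'\subset D$, which we also regard as a subset of $C$. For $|y|<1$, let $\eta_y$ be the normalized differential of the third kind with residue $1$ at $y$ and $-1$ at $p$, with $\eta_p:=0$. It depends holomorphically on $y$. By Riemann's bilinear relations, its integral along a loop of period $k+\tau l$ in $C\smallsetminus D'$ is $2\pi i\,l\cdot u(y)$.

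Let $\Omega\subset\Ct$ be the preimage of $C\smallsetminus D'$, which is connected, and choose $x_0\in\Omega$. The function
$$R(x,y):=\exp\Bigl(\frac12\int_{x_0}^x\eta_y\Bigr)$$
is single-valued for $x\in\Omega$, and $R(\gamma x,y)=\ee(\frac12\,l\cdot u(y))R(x,y)$. Comparing with \eqref{eq:chi} and \eqref{eq:f}, we see that $f/R$ has factor of automorphy $\chi_m(\lambda,u(x))$. By Remark~\ref{rem:riemann}, for every $y$ it is a holomorphic section of $\kappa_m(p)$, and so of $\kappa_m$, over $C\smallsetminus D'$.

Let $i$ be as in Lemma~\ref{lem:orders} and let $t$ be a section given by that lemma. The product $tf/R$ is a holomorphic $1$-form on $C\smallsetminus D'$. On $D$, the differential $\eta_y$ differs from $d\log(1-y/x)$ by a form which is holomorphic in $x$ and $y$. Moreover, a local generator of $\kappa_m(p)$ has a simple pole at $p$ as a section of $\kappa_m$. It follows that on the annulus $1<|x|<2$ we have
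$$tf/R=x^{i-1}(1-y/x)^{-1/2}f(x,y)\,\rho(x,y)\,dx,$$
where $\rho$ is holomorphic for $|x|<2$, $|y|<1$, and $\rho(0,0)\neq0$.

By Stokes' theorem, the integral of this form along the circle $|x|=3/2$ is zero for all $y$. Thus its expansion in powers of $x$ and $y$ contains no monomial $x^{-1}y^n$. All the monomials in the expansion have total degree at least $i+j-1$, and the part of degree $i+j-1$ is
$$\rho(0,0)\,x^{i-1}(1-y/x)^{-1/2}f_j(x,y).$$
Therefore the coefficient of $x^{-1-i}$ vanishes in the expansion at infinity of
$$\psi(x):=\frac{f_j(x,1)}{\sqrt{x(x-1)}}.$$

The values $i<-h$ show that $\psi$ has no term $x^n$ with $n\geq h$, hence the polynomial $f_j(x,1)$ has degree at most $h$. For $0\leq i<h$, the integral of $x^i\psi(x)\,dx$ along a large circle is zero. Shrinking the circle onto $[0,1]$, we get
$$\int_0^1x^if_j(x,1)\,d\mu=0 .$$
Thus $f_j(x,1)$ is a multiple of $T_h(2x-1)$. Its degree is at most $j$, so it is zero if $h>j$.
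\end{proof}

\begin{example}
The function $f=\theta_m(u(x)-\frac12u(y))$ satisfies \eqref{eq:f}. If $h(m)=0$, its leading term is the theta constant $\theta_m(0)$. If $h(m)=1$, its leading term is a multiple of $2x-y=y\,T_1(2x/y-1)$.
\end{example}

Our functions will satisfy the hypothesis of the proposition in both variables, with respect to two different bases of their target. The next lemma draws the consequences.

\begin{lemma}\label{lem:two-expansions}
Let $U=\bigoplus_{h\geq0}U_h=\bigoplus_{h\geq0}U'_h$ be two decompositions of a finite-dimensional complex vector space, with projections $P_h$ and $Q_h$ respectively. Let $G(x,y)$ be a non-zero homogeneous polynomial of degree $j$ with coefficients in $U$, and suppose that
$$G(x,y)=\sum_{h=0}^j y^jT_h(2x/y-1)\,v_h=\sum_{h=0}^j x^jT_h(2y/x-1)\,w_h$$
with $v_h\in U_h$ and $w_h\in U'_h$. Then
\begin{itemize}
\item[(a)] $v_0=\int_0^1G(x,1)\,d\mu$ is not zero;
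\item[(b)] $P_0Q_0v_0=c_j^2\,v_0$;
\item[(c)] $U'_j\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
We set $y=1$ and integrate both expressions against $\mu$. By orthogonality, we obtain
\begin{equation}\label{eq:v0}
v_0=\int_0^1G(x,1)\,d\mu=\sum_{h=0}^j\Bigl(\int_0^1x^jT_h(2/x-1)\,d\mu\Bigr)w_h .
\end{equation}
All the coefficients on the right are positive, because $2/x-1\geq1$ on $(0,1]$. The vectors $w_h$ lie in independent subspaces and are not all zero, which proves (a).

Applying $Q_0$ to \eqref{eq:v0} gives $Q_0v_0=c_jw_0$. Exchanging $x$ and $y$ gives $P_0w_0=c_jv_0$, and (b) follows.

Lastly, $G(0,1)=\sum_h(-1)^hv_h$ is not zero by (a). Since $x^jT_h(2y/x-1)$ is divisible by $x$ for $h<j$, we must have $w_j\neq0$.
\end{proof}

\section{The space $\cH(C,p)$}\label{sec:2}

We now define the space to which we will apply the previous results, and we prove that it is large. The point $p$ is arbitrary throughout this section.

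Let $W$ be the vector space with basis $e_a$, for $a\in(\ZZ/2)^g$. For $\lambda=k+\tau l\in\Lambda$ and $z\in\CC^g$, we define an automorphism $A(\lambda,z)$ of $W$ in coordinates by
\begin{equation}\label{eq:A}
\bigl(A(\lambda,z)v\bigr)_a:=(-1)^{a\cdot k}\,\ee\bigl(-\tfrac14\,l\cdot\tau l-\tfrac12\,l\cdot z\bigr)\,v_{a+l}.
\end{equation}
The formula gives
\begin{equation}\label{eq:cocycle}
A(\lambda+\lambda',z)=A(\lambda,z+\lambda')A(\lambda',z),\qquad A(-\lambda,-z)=A(\lambda,z).
\end{equation}
Hence $A$ is the factor of automorphy of a vector bundle $\cW$ of rank $2^g$ on $J$. The theta functions
$$\vartheta_a(z):=\sum_{n\in\ZZ^g+a/2}\ee(n\cdot\tau n+n\cdot z)$$
are the coordinates of a section $\vartheta$ of $\cW$, that is $\vartheta(z+\lambda)=A(\lambda,z)\vartheta(z)$. If $\Theta\subset J$ is the divisor of $\theta:=\theta_0$, the functions $\vartheta_a(2z)$ form the usual basis of $H^0(J,\cO(2\Theta))$.

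\begin{definition}
We denote by $\cH(C,p)$ the space of holomorphic maps $F:\Ct\times\Ct\to W^{\otimes3}$ such that, for every deck transformation $\gamma$ of period $\lambda$,
\begin{align}
F(\gamma x,y)&=\bigl(A(\lambda,u(x)-u(y))\otimes\id\otimes A(\lambda,u(x))\bigr)F(x,y),\label{eq:Fx}\\
F(x,\gamma y)&=\bigl(A(\lambda,u(y)-u(x))\otimes A(\lambda,u(y))\otimes\id\bigr)F(x,y).\label{eq:Fy}
\end{align}
\end{definition}

\begin{remark}\label{rem:bundle}
By \eqref{eq:cocycle}, $\cH(C,p)$ is the space of global sections of a vector bundle on $C\times C$. This bundle is the tensor product of the pullbacks of $\cW$ through the three maps $u(x)-u(y)$, $u(y)$ and $u(x)$. In particular, $\cH(C,p)$ has finite dimension.
\end{remark}

Let $\SU_C(2)$ be the moduli space of semistable bundles of rank $2$ with trivial determinant on $C$, and let $\cL$ be the ample generator of its Picard group. We set $\kappa:=\kappa_0$, and we let $\cP$ be a Poincar\'e bundle on $J\times C$. We need the following three known results.

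\begin{theorem}\label{theo:known}
With this notation, the following statements hold.
\begin{itemize}
\item[(i)] \textup{(\cite{Ray}, \cite{Bea88})} For every bundle $E$ in $\SU_C(2)$, the bundle $E\otimes\kappa\otimes z$ has no cohomology for general $z\in J$. The determinant of the cohomology of $E\otimes\kappa\otimes\cP$ defines a divisor $\Theta_E\in|2\Theta|$, and $E\mapsto\Theta_E$ is the morphism associated with the complete linear system $|\cL|$.
\item[(ii)] \textup{(Verlinde formula, see \cite{Tha})} The dimension of $H^0(\SU_C(2),\cL^{\otimes3})$ is
$$d_g:=\Bigl(\frac52\Bigr)^{g-1}\sum_{n=1}^4\Bigl(\sin\frac{n\pi}5\Bigr)^{2-2g}=2(5+\sqrt5)^{g-1}+2(5-\sqrt5)^{g-1}.$$
\item[(iii)] \textup{(\cite{Abe})} If $C$ is general, the multiplication map $\Sym^nH^0(\cL)\to H^0(\cL^{\otimes n})$ is surjective for all $n\geq1$.
\end{itemize}
\end{theorem}

Given $E$, we choose an equation $\theta_E(z)=\sum_at_a\vartheta_a(2z)$ of $\Theta_E$ and we set $t(E):=\sum_at_ae_a\in W$. Thus the morphism in (i) is $E\mapsto[t(E)]$. The next lemma rewrites the Szeg\H{o} kernel of $E$ in terms of $\cW$.

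\begin{lemma}\label{lem:szego}
For every bundle $E$ in $\SU_C(2)$, there is a section
$$\phi(x,y)=\sum_ae_a\otimes\phi_a(x,y),\qquad\phi_a(x,y)\in\Hom(E_y,E_x),$$
holomorphic on $\Ct\times\Ct$, such that $\phi(p,p)=t(E)\otimes\id$ and
\begin{align*}
\phi(\gamma x,y)&=A(\lambda,u(x)-u(y))\,\phi(x,y),\\
\phi(x,\gamma y)&=A(\lambda,u(y)-u(x))\,\phi(x,y)
\end{align*}
for every deck transformation $\gamma$ of period $\lambda$.
\end{lemma}

\begin{proof}
Let $(z,x,y)$ be a point of $J\times C\times C$, let $\Delta$ be the divisor $x=y$, and let $\pi$ be the projection which forgets $x$. Subscripts denote pullbacks from $J\times C$ through $(z,x)$ or $(z,y)$. We consider the vector bundle
$$\cF:=(E\otimes\kappa\otimes\cP)_x\otimes(E^\vee\otimes\kappa\otimes\cP^{-1})_y\otimes\cO(2\Theta).$$
Since $\kappa^{\otimes 2}\simeq\omega_C$, the restriction of $\cF(\Delta)$ to $\Delta\simeq J\times C$ is $\mathcal{E}nd(E)\otimes\cO(2\Theta)$. The sheaf $\pi_*\cF$ is torsion-free and generically zero, therefore we have an exact sequence
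$$0\longrightarrow\pi_*\cF(\Delta)\longrightarrow\mathcal{E}nd(E)\otimes\cO(2\Theta)\longrightarrow R^1\pi_*\cF .$$
Locally on $J$, the first direct image of $E\otimes\kappa\otimes\cP$ is the cokernel of a square matrix with determinant $\theta_E$. By Cramer's rule and flat base change, a local equation of $\Theta_E$ annihilates $R^1\pi_*\cF$. Hence $\theta_E\cdot\id$ is the restriction to $\Delta$ of a global section $\Phi$ of $\cF(\Delta)$.

Set $w:=u(y)-u(x)$. We claim that the line bundle
$$(\kappa\otimes\cP)_x\otimes(\kappa\otimes\cP^{-1})_y\otimes\cO(\Theta)\otimes\cO(\Delta)$$
is the pullback of $\cO(\Theta)$ through the map $z+w$. By Remark~\ref{rem:riemann} and the symmetry of $\Theta$, both bundles restrict to $\kappa(y)\otimes z$ on $\{z\}\times C\times\{y\}$ and to $\kappa(x)\otimes z^{-1}$ on $\{z\}\times\{x\}\times C$. They also both restrict to $\cO(\Theta)$ on $J\times\{p\}\times\{p\}$, so the claim follows from the seesaw principle.

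We can thus view $\Phi$ as a holomorphic function on $\CC^g\times\Ct\times\Ct$, with values in $\Hom(E_y,E_x)$, which has the same factor of automorphy as $\theta(z)\theta(z+w)$. After rescaling by a constant, $\Phi(z,p,p)=\theta_E(z)\cdot\id$. For fixed $w$, the functions $\vartheta_a(2z+w)$ are a basis of the space of functions of $z$ with that factor of automorphy. Therefore we can write
$$\Phi(z,x,y)=\sum_a\vartheta_a(2z+w)\,\phi_a(x,y)$$
for unique holomorphic coefficients $\phi_a$, and $\phi(p,p)=t(E)\otimes\id$.

A deck transformation which replaces $w$ by $w+\lambda$ multiplies $\Phi$ by $\chi_0(\lambda,z+w)$, and it multiplies $\vartheta(2z+w)$ by $A(\lambda,2z+w)$. By \eqref{eq:A}, for all $v,v'\in W$ we have
$$\sum_a\bigl(A(\lambda,2z+w)v\bigr)_a\bigl(A(\lambda,w)v'\bigr)_a=\chi_0(\lambda,z+w)\sum_av_av'_a .$$
The uniqueness of the coefficients now implies that $\phi$ is multiplied by $A(\lambda,w)$. Together with the second identity in \eqref{eq:cocycle}, this gives both formulas of the statement.
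\end{proof}

\begin{proposition}\label{prop:dimension}
For every pointed curve $(C,p)$ of genus $g$, we have $\dim\cH(C,p)\geq d_g$.
\end{proposition}

\begin{proof}
Given $E$ and $\phi$ as in Lemma~\ref{lem:szego}, we define
$$F_E(x,y):=\sum_{a,b,c}\tr\bigl(\phi_a(x,y)\,\phi_b(y,p)\,\phi_c(p,x)\bigr)\,e_a\otimes e_b\otimes e_c,$$
where the trace is taken on $E_x$. The transformation laws of $\phi$ give \eqref{eq:Fx} and \eqref{eq:Fy}, so $F_E\in\cH(C,p)$. Furthermore, $F_E(p,p)=2\,t(E)^{\otimes3}$.

It follows that $\dim\cH(C,p)$ is at least the dimension of the span of the symmetric tensors $t(E)^{\otimes3}$. The annihilator of this span in $\Sym^3W^\vee$ consists of the cubic forms vanishing on the image of $\SU_C(2)$. By Theorem~\ref{theo:known}(i), the dimension of the span is then the rank of $\Sym^3H^0(\cL)\to H^0(\cL^{\otimes3})$. By parts (ii) and (iii), this rank is $d_g$ when $C$ is general.

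To reach all curves, we work over the Teichm\"uller space of pointed curves of genus $g$. Both $\tau$ and $u$ vary holomorphically, so the bundles of Remark~\ref{rem:bundle} form a vector bundle on the fibre square of the universal curve. By Grauert's semicontinuity theorem, the locus where $\dim\cH(C,p)\geq d_g$ is closed. We have just seen that it is dense.
\end{proof}

\begin{remark}
We do not claim that the sections $F_E$ span a space of dimension $d_g$ on a special curve, where Theorem~\ref{theo:known}(iii) can fail. The sections provided by semicontinuity may vanish at $(p,p)$. This is why we need leading terms of every degree.
\end{remark}

\section{$N(C)$ is large for every curve}\label{sec:3}

It remains to bound $\dim\cH(C,p)$ from above in terms of $N(C)$. From now on $p$ is an admissible point, and $W^{\otimes3}$ carries the Hermitian product for which the basis $e_a\otimes e_b\otimes e_c$ is orthonormal.

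\subsection*{Two families of projections}

For $m=(\epsilon,\delta)$ and $b\in(\ZZ/2)^g$, we set
\begin{align*}
\xi_{m,b}&:=2^{-g/2}\sum_a(-1)^{a\cdot\delta}\,e_a\otimes e_b\otimes e_{a+\epsilon},\\
\xi'_{m,b}&:=2^{-g/2}\sum_a(-1)^{a\cdot\delta}\,e_a\otimes e_{a+\epsilon}\otimes e_b .
\end{align*}
By the orthogonality of the characters of $(\ZZ/2)^g$, each of the two families is an orthonormal basis of $W^{\otimes3}$.

\begin{definition}
For $h\geq0$, we denote by $U_h$ the span of the vectors $\xi_{m,b}$ with $h(m)=h$, and by $U'_h$ the span of the vectors $\xi'_{m,b}$ with $h(m)=h$. We denote by $P_h$ and $Q_h$ the orthogonal projections onto $U_h$ and $U'_h$.
\end{definition}

\begin{lemma}\label{lem:trace}
The operator $P_0Q_0P_0$ is Hermitian and positive semidefinite, and its trace is $2^{-g}N(C)^2$.
\end{lemma}

\begin{proof}
The operator is $(Q_0P_0)^*(Q_0P_0)$, which proves the first assertion. Its trace is the sum of the numbers $|\langle\xi_{m,b},\xi'_{m',b'}\rangle|^2$ over all $b,b'$ and all $m,m'$ with $h(m)=h(m')=0$.

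Fix $m=(\epsilon,\delta)$ and $m'=(\epsilon',\delta')$. The sums defining $\xi_{m,b}$ and $\xi'_{m',b'}$ share a basis vector only when $b+\epsilon'=b'+\epsilon$, and in that case they share exactly one. The inner product is thus $\pm2^{-g}$ for $2^g$ pairs $(b,b')$ and zero for the others. Each of the $N(C)^2$ pairs $(m,m')$ therefore contributes $2^{-g}$ to the trace.
\end{proof}

\subsection*{Leading terms and eigenvectors}

The two bases are chosen to diagonalize the factors of automorphy \eqref{eq:Fx} and \eqref{eq:Fy}.

\begin{lemma}\label{lem:coordinates}
Let $F\in\cH(C,p)$. For every $m$ and $b$, the two functions $\langle F(x,y),\xi_{m,b}\rangle$ and $\langle F(y,x),\xi'_{m,b}\rangle$ satisfy \eqref{eq:f}.
\end{lemma}

\begin{proof}
In coordinates, \eqref{eq:Fx} reads
$$F_{a,b,c}(\gamma x,y)=(-1)^{(a+c)\cdot k}\,\ee\Bigl(-\tfrac12\,l\cdot\tau l-l\cdot\bigl(u(x)-\tfrac12u(y)\bigr)\Bigr)F_{a+l,b,c+l}(x,y).$$
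We set $c=a+\epsilon$, multiply by $(-1)^{a\cdot\delta}$ and sum over $a$. The sign becomes $(-1)^{\epsilon\cdot k}$, and the change of index $a\mapsto a+l$ produces a factor $(-1)^{\delta\cdot l}$. This is \eqref{eq:f} for the first function.

Exchanging the two variables and the last two tensor factors turns \eqref{eq:Fx} into \eqref{eq:Fy} and $\xi_{m,b}$ into $\xi'_{m,b}$. The statement for the second function follows.
\end{proof}

Let $\cH^j\subset\cH(C,p)$ be the subspace of the maps whose Taylor expansion at $(p,p)$ has no terms of degree less than $j$, and set $r_j:=\dim\cH^j/\cH^{j+1}$. As $\Ct\times\Ct$ is connected, we have
\begin{equation}\label{eq:sum}
\sum_{j\geq0}r_j=\dim\cH(C,p).
\end{equation}

\begin{proposition}\label{prop:eigen}
The kernel of $P_0Q_0P_0-c_j^2\,\id$ has dimension at least $r_j$. Moreover, if $r_j>0$, then $C$ has a theta characteristic with exactly $j$ independent sections.
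\end{proposition}

\begin{proof}
Given $F\in\cH^j$, let $G$ be the part of degree $j$ of its Taylor expansion. The formula $F\mapsto\int_0^1G(x,1)\,d\mu$ defines a linear map $\cH^j/\cH^{j+1}\to W^{\otimes3}$.

By Lemma~\ref{lem:coordinates} and Proposition~\ref{prop:cheb}, the coordinate of $G$ along $\xi_{m,b}$ is a multiple of $y^jT_{h(m)}(2x/y-1)$ if $h(m)\leq j$, and it is zero otherwise. The same holds for the coordinate along $\xi'_{m,b}$, with $x$ and $y$ exchanged. Grouping the coordinates according to $h(m)$, we find that $G$ has the two expansions of Lemma~\ref{lem:two-expansions}.

Part (a) of that lemma shows that our linear map is injective, with image in $U_0$. Part (b) shows that $P_0Q_0P_0$ acts on the image as multiplication by $c_j^2$. Part (c) gives the last assertion.
\end{proof}

\subsection*{The lower bound}

We are now ready to prove the main result.

\begin{theorem}\label{theo:main}
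Let $C$ be a smooth connected projective complex curve of genus $g\geq2$, and let $s$ be the largest number of independent sections of a theta characteristic of $C$. Then
$$N(C)^2\geq\frac{2^{g-1}}{s}\Bigl((5+\sqrt5)^{g-1}+(5-\sqrt5)^{g-1}\Bigr).$$
In particular, with $\beta=\sqrt{10+2\sqrt5}$, we have
$$N(C)>\sqrt{\frac2{g+1}}\;\beta^{\,g-1}.$$
\end{theorem}

\begin{proof}
We choose an admissible point $p$. Since $c_{j+1}/c_j=(2j+1)/(2j+2)$, the sequence $c_j$ is strictly decreasing, and the numbers $c_j^2$ are distinct. By Lemma~\ref{lem:trace}, all the eigenvalues of $P_0Q_0P_0$ are non-negative and their sum is $2^{-g}N(C)^2$. By Proposition~\ref{prop:eigen}, the number $c_j^2$ occurs among them at least $r_j$ times, and $r_j=0$ for $j>s$. Using \eqref{eq:sum} and Proposition~\ref{prop:dimension}, we obtain
$$2^{-g}N(C)^2\geq\sum_{j=0}^sr_j\,c_j^2\geq c_s^2\dim\cH(C,p)\geq c_s^2\,d_g .$$

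Odd theta characteristics exist, so $s\geq1$. The sequence $jc_j^2$ equals $1/4$ at $j=1$ and is increasing, because the ratio of two consecutive terms is $(2j+1)^2/(4j(j+1))>1$. Hence $c_s^2\geq1/(4s)$, and the value of $d_g$ gives the first inequality. The second one follows from it, as $s\leq(g+1)/2$ by Clifford's theorem.
\end{proof}

\begin{corollary}
Let $N_g$ be the minimum of $N(C)$ over all smooth complex curves of genus $g$. Then
$$\sqrt{10+2\sqrt5}\;\leq\;\liminf_{g\to\infty}N_g^{1/g}\;\leq\;\limsup_{g\to\infty}N_g^{1/g}\;\leq\;4 .$$
\end{corollary}

\begin{proof}
The lower bound comes from Theorem~\ref{theo:main}, and the upper bound from $N(C)\leq4^g$.
\end{proof}

\begin{remark}
The constant $\beta$ is determined by the growth of the Verlinde number $d_g$. We do not know whether the limit of $N_g^{1/g}$ is $4$, or whether $N_g=\binom{2g+1}{g}$ for every $g$.
\end{remark}

\end{document}
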